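\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hdom}{hdom}
\DeclareMathOperator{\opm}{M}
\DeclareMathOperator{\QM}{QM}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\px}{\C\langle x\rangle}
\newcommand{\Csf}{C^*_{\rm sf}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

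\title[A non-convex rational Positivstellensatz]{A rational Positivstellensatz for non-convex free semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the rational Positivstellensatz in the free skew field beyond convex sets. A noncommutative rational function that is positive semidefinite near a bounded free set of hermitian matrix tuples factors as $w^*Pw$, where $w$ is rational and $P$ is a quadratic matrix polynomial that is uniformly positive definite on the set. Arbitrary zeros and singularities are allowed. This leads to a characterization of the explicitly bounded polynomial matrix inequalities $Q\succeq0$ for which positivity on approximate matrix solutions always has an exact rational certificate: the largest stably finite quotient of the universal $C^*$-algebra of $Q$ must be MF. The condition holds for all star-shaped inequalities, but not in general. Its necessity comes from a free analog of the Amer--Brumer theorem. For free spectrahedra, the space needed for a certificate is reduced from exponential to linear dimension.
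\end{abstract}

\maketitle

\section{Introduction}

Artin's solution of Hilbert's 17th problem has a counterpart for matrix variables of arbitrary size. Helton \cite{Hel} and McCullough \cite{McC} showed that positive noncommutative polynomials are sums of hermitian squares, and a weighted version holds on free spectrahedra, the solution sets of monic linear matrix inequalities \cite{HKM}. Rational functions without singularities were treated in \cite{KPV,Pas}. Vol\v{c}i\v{c} \cite{Vol} allowed singularities, and obtained a rational Positivstellensatz on free spectrahedra. Jindal, Klep and Vol\v{c}i\v{c} \cite{JKV} recently corrected the extension step in that proof, and generalized the theorem to operator coefficients and linear operator inequalities.

All of these results concern convex sets, and the non-convex examples in \cite[Subsection 5.4]{Vol} are free spectrahedra after a change of variables. For general bounded sets one has the Positivstellensatz of Helton and McCullough \cite{HM} and its rational version by Pascoe \cite[Theorem 2.1]{Pas}. There the function must be strictly positive and free of singularities, and both conditions must be verified at operators on an infinite-dimensional Hilbert space. In this paper the set is not convex, the function may have zeros and singularities inside it, and positivity is tested only on matrices.

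Let $\F$ be the free skew field over $\C$ in hermitian variables $x=(x_1,\dots,x_d)$. For a hermitian matrix $r$ over $\F$ and a set $\Omega$ of hermitian matrix tuples, ``$r\succeq0$ on $\Omega$'' means that $r(X)\succeq0$ for every $X\in\Omega$ at which $r$ is defined. A {\bf free set} is a nonempty set $\cK$ of hermitian matrix tuples that is closed under direct sums. Put $\|X\|=\max_j\|X_j\|$, and let $\cK_\ve$ consist of the hermitian tuples at distance less than $\ve$ from a tuple in $\cK$ of the same size. The first result says that zeros and singularities of a positive function can be factored out.

\begin{thmA}\label{ta:fact}
Let $\cK$ be a bounded free set and $r$ a hermitian matrix over $\F$. Then $r\succeq0$ on $\cK_\ve$ for some $\ve>0$ if and only if
$$r=w^*Pw,$$
where $w$ is a matrix over $\F$ and $P$ is a hermitian matrix polynomial of degree at most $2$ with $P\succeq I$ on $\cK$.
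\end{thmA}

Theorem \ref{t:fact} adds a bound on the size of $P$. To state the Positivstellensatz, let $Q$ be a hermitian matrix polynomial, and let $\cD(Q)$ be the set of hermitian matrix tuples with $Q(X)\succeq0$. The {\bf rational quadratic module} $\QM(Q)$ consists of the finite sums
\begin{equation}\label{e:qm}
\sum_i s_i^*s_i+\sum_i t_i^*Qt_i,
\end{equation}
where $s_i,t_i$ are matrices over $\F$ of compatible sizes. Note that $\QM(Q+\ve I)\subseteq\QM(Q)$ for $\ve>0$. We call $Q$ {\bf explicitly bounded} if there are $\rho,\ve_0>0$ such that every $\rho^2-x_j^2$ lies in $\QM(Q+\ve_0I)$ with polynomial $s_i,t_i$. This holds as soon as norm bounds on the variables are among the constraints.

For such $Q$, let $C^*(Q)$ be the universal unital $C^*$-algebra generated by a hermitian solution of $Q\succeq0$, and let $\Csf(Q)$ be its largest stably finite quotient. A separable $C^*$-algebra is {\bf MF} \cite{BK} if it embeds into some $\prod_n\opm_{k_n}(\C)/\bigoplus_n\opm_{k_n}(\C)$.

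\begin{thmA}\label{ta:main}
The following are equivalent for an explicitly bounded $Q$.
\begin{enumerate}[\rm(i)]
\item For every hermitian matrix $r$ over $\F$,
$$\exists\ve>0\colon\ r\succeq0\text{ on }\cD(Q+\ve I)
\quad\iff\quad
\exists\ve>0\colon\ r\in\QM(Q+\ve I).$$
\item The equivalence in {\rm(i)} holds for every hermitian $r\in\px$.
\item $\Csf(Q)$ is MF.
\end{enumerate}
\end{thmA}

Condition (iii) is automatic for star-shaped inequalities, and so for every explicitly bounded system $p_1\preceq I,\dots,p_m\preceq I$ with weighted homogeneous $p_i$ (Corollary \ref{c:star}). For example, if $r\in\F$ is positive semidefinite or undefined at all hermitian matrices with $X_1^2+X_2^4\preceq(1+\ve)I$, then
$$r=\sum_is_i^*s_i+\sum_it_i^*(1-x_1^2-x_2^4)t_i,\qquad s_i,t_i\in\F.$$
The margin $\ve$ cannot be omitted in Theorem \ref{ta:main}, even for $r\succeq1$ (Example \ref{ex:eps}). Moreover, (iii) fails for some $Q$ (Proposition \ref{p:fail}).

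To prove that (iii) is necessary, one has to use a rational certificate at operator tuples where it is undefined. This is made possible by the next theorem.

\begin{thmA}\label{ta:iso}
Let $H=H_0+H_1x_1+\dots+H_dx_d$ with hermitian $H_j\in\opm_n(\C)$. If $s^*Hs=0$ for some $s\in\F^{n\times k}$ of rank $k$, then there is $V\in\C^{n\times k}$ of rank $k$ such that $V^*H_jV=0$ for $j=0,\dots,d$.
\end{thmA}

The case $d=1$ is the hermitian version of the theorem of Amer and Brumer on pairs of quadratic forms \cite{Ame,Bru}.

On free spectrahedra, bounded or not, no margin is needed, and our method sharpens the main theorem of \cite{Vol}. Every $r\in\opm_k(\F)$ has a {\bf linear representation} $r=\alpha M^{-1}\beta$, where $M$ is an affine pencil of some size $e$ and $\alpha,\beta$ are constant matrices. Having fixed one, let $W_r\subset\F^{1\times k}$ be the complex span of the rows of $I_k$ and of $M^{-1}\beta$. Thus $\dim W_r\le e+k$.

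\begin{thmA}\label{ta:cvx}
Let $L$ be a hermitian pencil with $L(0)=I$, and let $r=r^*\in\opm_k(\F)$. Then $r\succeq0$ on $\cD(L)$ if and only if $r=\sum_is_i^*s_i+\sum_it_i^*Lt_i$, where all rows of $s_i,t_i$ belong to $W_r$.
\end{thmA}

One can take $e$ linear in the length of an expression for $r$ \cite[Algorithm 4.3]{HMS}. The spaces used in \cite[Theorem 5.2]{Vol} and \cite[Theorem A]{JKV} contain all monomials of degree at most $2\tau+1$, where $\tau$ is a degree-like complexity of the expression. For $d\ge2$ their dimension is therefore exponential in $\tau$. Size bounds for functions without singularities are discussed in \cite{KPV,Pas}. We do not treat the infinite-dimensional coefficients of \cite{JKV}.

Section \ref{s3} proves the extension result on which Theorems \ref{ta:fact} and \ref{ta:cvx} rest. Theorems \ref{ta:fact} and \ref{ta:iso} are proved in Sections \ref{s4} and \ref{s5}, and the two Positivstellens\"atze in Section \ref{s6}. Section \ref{s7} contains the counterexamples.

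\section{Preliminaries}\label{s2}

Let $\HH_n$ be the space of $d$-tuples of hermitian $n\times n$ matrices. Inner products are linear in the first argument, and $\succ0$ means positive and invertible.

\subsection{Evaluations}

We refer to \cite{Coh,KVV} and \cite[Section 2]{Vol} for the free skew field. A matrix $r$ over $\F$ is defined at $X$ if each of its entries is represented by a rational expression that can be evaluated at $X$. The hermitian tuples with this property form $\hdom r$. The domain of an expression is closed under direct sums and simultaneous similarity, and is Zariski open in each $\opm_n(\C)^d$. If it is nonempty, then it contains tuples of every sufficiently large size; see \cite{DM} and \cite[Remark 2.5]{Vol}.

\begin{lem}\label{l:gen}
Fix finitely many expressions with nonempty domains, and a finite-dimensional space $S$ of matrices over $\F$. For all large $n$ there is a dense set of $Y\in\HH_n$ at which these expressions and all elements of $S$ are defined, and $s\mapsto s(Y)$ is injective on $S$.
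\end{lem}

\begin{proof}
Add to the list expressions for the entries of a basis of $S$. A nonzero element of $S$ is nonzero at some point of the common domain. Hence evaluation is injective at a direct sum of at most $\dim S$ such points. Further direct summands give such tuples of every large size. They form a Zariski open subset of $\opm_n(\C)^d$, and $\HH_n$ is a real form of this space.
\end{proof}

In particular, if $G$ is a hermitian matrix polynomial and $v$ is a matrix over $\F$, then
\begin{equation}\label{e:sound}
r=v^*Gv,\quad X\in\hdom r,\quad G(X)\succ0\qquad\Longrightarrow\qquad r(X)\succeq0.
\end{equation}
Indeed, $X^{\oplus m}$ is a limit of tuples in $\hdom v$ when $m$ is large. We will also use that a matrix polynomial is Lipschitz on bounded sets, uniformly in the size of the tuples.

\subsection{Kernels of pencils}

For an affine pencil $N=N_0+\sum_jN_jx_j$ and a complex subspace $U$, write $NU=\sum_{j=0}^dN_jU$. Then $N$ maps $U\otimes\F$ into $NU\otimes\F$, so
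\begin{equation}\label{e:shrunk}
\dim_\F\big(\ker N\cap(U\otimes\F)\big)\ge\dim U-\dim NU.
\end{equation}
For a square pencil, the rank formula of Fortin and Reutenauer \cite{FR} states that
\begin{equation}\label{e:FR}
\dim_\F\ker N=\max_U\,(\dim U-\dim NU).
\end{equation}

\subsection{Stably finite and MF algebras}

A unital $C^*$-algebra is stably finite if every isometry in a matrix algebra over it is unitary. This property passes to products and unital subalgebras. So $C^*(Q)$ has a largest stably finite quotient $\Csf(Q)$, whose generating tuple is universal among hermitian solutions of $Q\succeq0$ in stably finite algebras. The zero algebra counts as stably finite and MF.

The following facts are standard \cite{BK}. The algebra $\prod_n\opm_{k_n}(\C)/\bigoplus_n\opm_{k_n}(\C)$ is stably finite, and a nonzero unital MF algebra embeds unitally into such an algebra. Separable quasidiagonal algebras are MF. A nonzero unital $C^*$-algebra generated by a hermitian tuple $a$ is MF if and only if there are hermitian matrix tuples $X^{(n)}$ with $\|p(X^{(n)})\|\to\|p(a)\|$ for all $p\in\px$.

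\section{An extension theorem for functionals}\label{s3}

Fix $k$. A {\bf functional} is a linear map $\lambda:\opm_k(\F)\to\C$ that is real on hermitian elements. Every real linear form on a real subspace of hermitian elements extends to a functional. For a finite-dimensional complex subspace $W\subset\F^{1\times k}$ put
$$W^+=W+x_1W+\dots+x_dW.$$
We say that $\lambda$ is {\bf definite} on $W$ if $\lambda(v^*v)>0$ for all nonzero $v\in W$. A tuple $X\in\HH_n$ is a {\bf model} of $(\lambda,W)$ if there is a linear map $\xi:W^+\to\C^n$ such that
\begin{equation}\label{e:model}
\xi(x_jv)=X_j\xi(v),\qquad\langle\xi(u),\xi(v)\rangle=\lambda(v^*u)\qquad(u\in W^+,\ v\in W).
\end{equation}
Adding a direct summand to a model gives a model.

Suppose that $\lambda$ is definite on $W$. Then $W$ is a Hilbert space under $\langle u,v\rangle=\lambda(v^*u)$, and $W^+=W\oplus W'$, where
$$W'=\{u\in W^+\colon\lambda(v^*u)=0\text{ for all }v\in W\}.$$
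Write $x_jv=A_jv+B_jv$ with $A_j:W\to W$ and $B_j:W\to W'$. The $A_j$ are hermitian. Choose an orthonormal basis of $W$ and any basis of $W'$, and define tuples
$$T(E,E',Z)_j=\begin{pmatrix}A_j&B_j^*E'\\EB_j&Z_j\end{pmatrix}.$$
In \eqref{e:model}, the map $\xi$ is isometric on $W$ and $\xi(W')\perp\xi(W)$. So every model is unitarily equivalent to some $T(E,E^*,Z)$ with $Z$ hermitian. Conversely, each such tuple is a model, with $\xi(v+v')=v\oplus Ev'$. In particular, $A$ is a model.

The next proposition plays the role of \cite[Proposition 3.5]{Vol} and of its corrected version in \cite{JKV}, where the same block form occurs. Our proof is different and does not use completions of pencils.

\begin{prop}\label{p:ext}
Let $\lambda$ be definite on $W$, and let $f$ be a matrix over $\F$. For all large $n$, every model of $(\lambda,W)$ in $\HH_n$ is a limit of models that lie in $\hdom f$.
\end{prop}

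\begin{proof}
Fix expressions for the entries of $f$, and let $\Delta$ be their common domain. In a given size, the triples $(E,E',Z)$ with $T(E,E',Z)\in\Delta$ form a Zariski open subset of a complex vector space. The triples with $E'=E^*$ and $Z$ hermitian are a real form of that space. So it suffices to find one tuple $T(E,E',Z)\in\Delta$, not necessarily hermitian, in every large size. Since we can add direct summands from $\Delta$, one size is enough.

Let $S$ be the span of the products $v^*u$ with $u,v\in W^+$. By Lemma \ref{l:gen} there is a hermitian $Y\in\Delta$ at which $W^+$ is defined and evaluation is injective on $S$. Then $\lambda|_S$ is a finite sum of matrix coefficients of this evaluation. After replacing $Y$ by a direct sum of its copies, we get vectors $h,h'$ with
$$\lambda(s)=\langle s(Y)h,h'\rangle\qquad(s\in S).$$
Let $(\xi_0\ \xi_1)$ and $(\eta_0\ \eta_1)$ be the matrices of the maps $u\mapsto u(Y)h$ and $u\mapsto u(Y)h'$ on $W\oplus W'$. Then
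$$\eta_0^*\xi_0=I,\qquad\eta_0^*\xi_1=0,\qquad
Y_j\xi_0=\xi_0A_j+\xi_1B_j,\qquad\eta_0^*Y_j=A_j\eta_0^*+B_j^*\eta_1^*.$$
Let the columns of $J$ be a basis of $\ker\eta_0^*$. The matrix $(\xi_0\ J)$ is invertible, and its inverse has the form $\binom{\eta_0^*}{J'}$ with $J'\xi_0=0$. Therefore
$$\begin{pmatrix}\eta_0^*\\J'\end{pmatrix}Y_j\begin{pmatrix}\xi_0&J\end{pmatrix}
=\begin{pmatrix}A_j&B_j^*\eta_1^*J\\J'\xi_1B_j&J'Y_jJ\end{pmatrix}.$$
This tuple has the required form. It lies in $\Delta$ because it is similar to $Y$.
\end{proof}

\begin{cor}\label{c:ext}
Let $\Omega$ be a free set such that every $\Omega\cap\HH_n$ is open, and let $r=r^*\in\opm_k(\F)$ satisfy $r\succeq0$ on $\Omega$. If $\lambda$ is definite on $W_r$ and $(\lambda,W_r)$ has a model in $\Omega$, then $\lambda(r)\ge0$.
\end{cor}

\begin{proof}
Let $r=\alpha M^{-1}\beta$. Proposition \ref{p:ext}, applied to a direct sum of many copies of the given model, yields a model $X\in\Omega\cap\hdom M^{-1}$. Apply its map $\xi$ to matrices row by row, and put $h=\xi(I_k)$. The rows of $s=M^{-1}\beta$ lie in $W_r$, so \eqref{e:model} gives
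$$M(X)\xi(s)=\xi(Ms)=(\beta\otimes I)h.$$
Hence $r(X)h=(\alpha\otimes I)\xi(s)=\xi(r)$, and
$$\lambda(r)=\langle\xi(r),\xi(I_k)\rangle=\langle r(X)h,h\rangle\ge0.\qedhere$$
\end{proof}

\section{Factoring out zeros and singularities}\label{s4}

A functional that separates $r$ from the desired factorizations need not be definite. We will show that one can then pass from $W$ to the kernel of the functional. This is a form of facial reduction \cite{BW}; for convex free sets, degeneracy of this kind is handled by real radicals in \cite{HKN}. Without convexity we rely on perturbations of models.

\begin{lem}\label{l:corr}
Let $\nu$ be definite on $W$, let $X\in\HH_n$, and let $\zeta:W^+\to\C^n$ be a linear map with
$$\langle\zeta(u),\zeta(v)\rangle=\nu(v^*u),\qquad\|\zeta(x_jv)-X_j\zeta(v)\|\le\delta\|\zeta(v)\|$$
for all $u\in W^+$, $v\in W$ and all $j$. Then $(\nu,W)$ has a model $X'$ with $\|X'-X\|\le2\delta$.
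\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\zeta(W)$. Define $D_j=D_j\Pi$ by $D_j\zeta(v)=\zeta(x_jv)-X_j\zeta(v)$. Then $\|D_j\|\le\delta$. The operator $\Pi D_j$ is hermitian, because
$$\langle D_j\zeta(v),\zeta(v)\rangle=\nu(v^*x_jv)-\langle X_j\zeta(v),\zeta(v)\rangle$$
is real. Thus $X_j'=X_j+D_j+D_j^*(I-\Pi)$ is hermitian, and $X_j'\zeta(v)=\zeta(x_jv)$.
\end{proof}

Let $\cK$ be a bounded free set. Given $W$ of dimension $\ell>0$, let $w\in\F^{\ell\times k}$ be a matrix whose rows are a basis of $W$. Let $\cP$ be the real space of hermitian $\ell\times\ell$ matrix polynomials of degree at most $2$.

\begin{prop}\label{p:glue}
Let $\lambda$ be a functional such that
\begin{equation}\label{e:pos}
\lambda(w^*Pw)\ge0\quad\text{for all }P\in\cP\text{ with }P\succeq0\text{ on }\cK.
\end{equation}
Then $W_0=\{v\in W\colon\lambda(v^*v)=0\}$ is a subspace. Suppose that $\mu$ is definite on $W_0$ and $(\mu,W_0)$ has a model in $\cK_\ve$. Then for all large $t$, the functional $\nu=\mu+t^2\lambda$ is definite on $W$, and $(\nu,W)$ has a model in $\cK_\ve$.
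\end{prop}

\begin{proof}
Choose a linear map $u\mapsto p_u$ from $W^+$ to rows of affine polynomials such that $u=p_uw$, and $p_v$ is constant for $v\in W$. By \eqref{e:pos} with $P=p_u^*p_u$, the form $\lambda(v^*u)$ is positive semidefinite on $W^+$. So $W_0$ is a subspace of its kernel. If $\rho$ bounds $\cK$, then $P=p_v^*(\rho^2-x_j^2)p_v$ with $v\in W_0$ shows that $W_0^+$ also lies in the kernel. Put
$$W_1=\{u\in W\colon\mu(v^*u)=0\text{ for all }v\in W_0\}.$$
Then $W=W_0\oplus W_1$, the functional $\lambda$ is definite on $W_1$, and $W_0^+\cap W_1=0$. The summands $W_0,W_1$ are orthogonal for $\nu$, so $\nu$ is definite on $W$ for large $t$.

\emph{Step 1: the summand $W_0$.} Let $Y\in\cK_\ve$ be a model of $(\mu,W_0)$, with map $\eta$ on $W_0^+$. Extend $\eta$ to $W^+$ so that
\begin{equation}\label{e:eta}
\eta(W_1)=0,\qquad\langle\eta(u),\eta(v)\rangle=\mu(v^*u)=\nu(v^*u)\quad(u\in W^+,\ v\in W_0).
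\end{equation}
These conditions are consistent on $W_0^+\oplus W_1$. On a complement of this space, the second one determines a vector $\eta(u)\in\eta(W_0)$. Neither $Y$ nor $\eta$ depends on $t$.

\emph{Step 2: the summand $W_1$.} Fix a norm $|\cdot|$ on $W^+$. The estimates below are for arguments of norm at most $1$, with constants independent of $t$. The linear forms $P\mapsto\langle P(X)\gamma,\gamma\rangle$ on $\cP$, where $X\in\cK$ and $\gamma$ is a vector, form a convex cone because $\cK$ is closed under direct sums. By \eqref{e:pos} and the bipolar theorem, $P\mapsto\lambda(w^*Pw)$ lies in its closure. For each $t$, choose $X\in\cK$ and $\gamma$ that approximate this form within $t^{-4}$, and set $\xi(u)=p_u(X)\gamma$. Then
\begin{equation}\label{e:gram}
\langle\xi(u),\xi(v)\rangle=\lambda(v^*u)+O(t^{-4})\qquad(u,v\in W^+).
\end{equation}
For $v\in W$, the affine row $q=p_{x_jv}-x_jp_v$ satisfies $qw=0$. Hence $\|q(X)\gamma\|^2=O(t^{-4})$, that is,
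\begin{equation}\label{e:defect}
\xi(x_jv)-X_j\xi(v)=O(t^{-2}).
\end{equation}

We claim that there is a linear map $\xi'=\xi+O(t^{-2})$ with
\begin{equation}\label{e:xi}
\xi'(W_0)=0,\qquad\langle\xi'(u),\xi'(v)\rangle=t^{-2}\nu(v^*u)\quad(u\in W^+,\ v\in W_1).
\end{equation}
On $W_0$ we have $\xi=O(t^{-2})$ by \eqref{e:gram}, and we put $\xi'=0$. This agrees with the second condition, as $W_0$ and $W_1$ are $\nu$-orthogonal. In a $\lambda$-orthonormal basis of $W_1$, let $\Gamma$ be the Gram matrix of $\xi$, and $\Gamma'$ the matrix of the form given by $t^{-2}\nu$. Both equal $I+O(t^{-2})$, and we put $\xi'=\xi\Gamma^{-1/2}(\Gamma')^{1/2}$ on $W_1$. For $u$ in a fixed complement of $W$ in $W^+$, the vector $\xi(u)$ has the required inner products with $\xi'(W_1)$ up to $O(t^{-2})$. Add to it the unique vector in $\xi'(W_1)$ that removes this error. That vector is $O(t^{-2})$, which proves the claim. Since $\cK$ is bounded, \eqref{e:defect} also holds for $\xi'$.

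\emph{Step 3: gluing.} Let $\zeta=\eta\oplus t\xi'$. By \eqref{e:eta} and \eqref{e:xi}, $\langle\zeta(u),\zeta(v)\rangle=\nu(v^*u)$ for $u\in W^+$ and $v\in W$. Write $v=v_0+v_1$ with $v_i\in W_i$. Then $\|\zeta(v)\|\ge c(|v_0|+t|v_1|)$ for a constant $c>0$, whereas
$$\zeta(x_jv)-(Y_j\oplus X_j)\zeta(v)=\eta(x_jv_1)\oplus t\big(\xi'(x_jv)-X_j\xi'(v)\big)$$
has norm $O(|v_1|+t^{-1}|v_0|)$. So Lemma \ref{l:corr} applies with $\delta=O(t^{-1})$, and $(\nu,W)$ has a model within $O(t^{-1})$ of $Y\oplus X$. The distance from $Y\oplus X$ to $\cK$ is at most the distance from $Y$ to $\cK$, which is a fixed number less than $\ve$. Hence this model lies in $\cK_\ve$ for large $t$.
\end{proof}

\begin{thm}\label{t:fact}
Let $\cK$ be a bounded free set, and let $r=r^*\in\opm_k(\F)$ have a linear representation of size $e$. Then $r\succeq0$ on $\cK_\ve$ for some $\ve>0$ if and only if $r=w^*Pw$, where the rows of $w$ lie in $W_r$, and $P$ is a hermitian matrix polynomial of degree at most $2$ and size at most $e+k$ with $P\succeq I$ on $\cK$.
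\end{thm}

\begin{proof}
If $P\succeq I$ on $\cK$, then $P\succ0$ on some $\cK_\ve$, and \eqref{e:sound} applies. Conversely, let $r\succeq0$ on $\cK_\ve$. We may assume that $r\ne0$. Call a subspace $W\subseteq W_r$ {\bf sufficient} if $\mu(r)\ge0$ for every functional $\mu$ that is definite on $W$ and for which $(\mu,W)$ has a model in $\cK_\ve$. The space $W_r$ is sufficient by Corollary \ref{c:ext}. The zero space is not, since it imposes no condition on $\mu$. Let $W$ be a sufficient subspace of least dimension, and let $w$ and $\cP$ be as above. Put
$$S=\{w^*Pw\colon P\in\cP\},\qquad
\cC=\{w^*Pw\colon P\in\cP,\ P\succeq\delta I\text{ on }\cK\text{ for some }\delta>0\}.$$
Then $S$ is the hermitian part of the span of the products $v^*u$ with $u,v\in W^+$. Since $\cK$ is bounded, $\cC$ is an open convex cone in $S$, and it contains $w^*w$. It suffices to prove $r\in\cC$, as we can then rescale $w$.

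First we show that $r\in S$. By Lemma \ref{l:gen} there is $Y\in\cK_\ve$, say of size $n$, at which $W$ is defined and evaluation is injective on $W$. Let $\mu$ be any functional with $\mu(s)=\tr s(Y)$ on $S$. It is definite on $W$. The map $u\mapsto u(Y)\in\C^{n\times kn}$ shows that $Y^{\oplus kn}\in\cK_\ve$ is a model of $(\mu,W)$. So $\mu(r)\ge0$. If $r$ were outside $S$, we could prescribe $\mu(r)=-1$.

Now suppose that $r\in S\setminus\cC$. By separation there is a functional $\lambda$ that is positive on $\cC$ and has $\lambda(r)\le0$. It satisfies \eqref{e:pos}, and $W_0\ne W$ because $\lambda(w^*w)>0$. Let $\mu$ be definite on $W_0$, and let $(\mu,W_0)$ have a model in $\cK_\ve$. Since $W$ is sufficient, Proposition \ref{p:glue} gives, for large $t$,
$$\mu(r)\ge\mu(r)+t^2\lambda(r)\ge0.$$
Thus $W_0$ is sufficient, contrary to the choice of $W$.
\end{proof}

\section{Isotropic subspaces of hermitian pencils}\label{s5}

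This section is purely algebraic. We prove Theorem \ref{ta:iso} and use it to remove denominators from rational certificates.

\begin{proof}[Proof of Theorem \ref{ta:iso}]
Write $s=\alpha M^{-1}\beta$. The columns of $s_0=\binom{I_k}{M^{-1}\beta}$ are a basis of the kernel of $N_0=(-\beta\ \ M)$. Let the rows of $\hat s$ be a basis of the complex span of the rows of $s_0$, and denote their number by $m+k$. Then $s_0=J\hat s$ and $s=c\hat s$ for constant matrices $J$ and $c$, with $J$ injective. Hence $\ker(N_0J)=\hat s\F^k$. Keeping $m$ rows of $N_0J$ that are independent over $\F$, we obtain an $m\times(m+k)$ pencil $N$ of rank $m$ with $\ker N=\hat s\F^k$.

Consider the hermitian pencil
$$\widetilde H=\begin{pmatrix}c^*Hc&N^*\\N&0\end{pmatrix}.$$
By dimension, the kernel of $\hat s^*$ equals the range of $N^*$. Since $\hat s^*(c^*Hc\hat s)=0$, there is a matrix $y$ over $\F$ with $c^*Hc\hat s+N^*y=0$. As $N^*$ is injective, the $k$ columns of $\binom{\hat s}{y}$ are a basis of $\ker\widetilde H$.

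By \eqref{e:FR} there is a complex subspace $U$ with $\dim U-\dim\widetilde HU=k$. Put $U'=(\widetilde HU)^\perp$. The coefficients of $\widetilde H$ are hermitian, so $\widetilde HU'\subseteq U^\perp$, and therefore $\dim U'-\dim\widetilde HU'\ge k$. By \eqref{e:shrunk}, both $U\otimes\F$ and $U'\otimes\F$ contain $\ker\widetilde H$. Hence so does $(U\cap U')\otimes\F$.

No nonzero constant row annihilates $\hat s$. So $U\cap U'$ projects onto the first $m+k$ coordinates, and contains the range of $\binom IT$ for some $T\in\C^{m\times(m+k)}$. By the definition of $U'$, the forms given by the coefficients of $\widetilde H$ vanish on $U\cap U'$. Thus
\begin{equation}\label{e:T}
c^*Hc+N^*T+T^*N=0.
\end{equation}

Let $K=\ker T$. By \eqref{e:T}, all the forms $H_j$ vanish on $cK$, so it remains to show that $\dim cK\ge k$. Put $K_0=K\cap\ker c$. Then \eqref{e:T} gives $NK_0\subseteq\ker T^*$, and $\dim\ker T^*=\dim K-k$. On the other hand, $N$ is injective on $K_0\otimes\F$. Indeed, if $\hat sf\in K_0\otimes\F$ with $f\in\F^k$, then $sf=c\hat sf=0$, and so $f=0$. By \eqref{e:shrunk},
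$$\dim K_0\le\dim NK_0\le\dim K-k.$$
Therefore $\dim cK=\dim K-\dim K_0\ge k$.
\end{proof}

\begin{cor}\label{c:clear}
Let $G$ and $P$ be hermitian matrix polynomials with $P=v^*Gv$ for a matrix $v$ over $\F$. Then there are $m\ge0$ and matrix polynomials $V_1,V_2$ such that $V_2$ is square, $\binom{V_1}{V_2}$ is left invertible over $\px$, and
\begin{equation}\label{e:clear}
V_1^*(G\oplus I_m)V_1=V_2^*(P\oplus I_m)V_2.
\end{equation}
Consequently, if $a$ is a hermitian tuple in a stably finite $C^*$-algebra and $G(a)\succ0$, then $P(a)\succeq0$.
\end{cor}

\begin{proof}
We use the hermitian form of Higman's linearization trick. A hermitian matrix polynomial $F$ of degree at least $2$ can be written as $F'+f^*g+g^*f$, where $F',f,g$ are matrix polynomials of smaller degree. By a Schur complement,
$$\begin{pmatrix}F'&f^*&g^*\\f&0&-I\\g&-I&0\end{pmatrix}$$
is congruent to $F\oplus I\oplus(-I)$ through a matrix that is invertible over $\px$. Iterating, we find $m$ and $R$, invertible over $\px$, such that
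$$H=R^*\big(G\oplus I_m\oplus(-P)\oplus(-I_m)\big)R$$
is an affine pencil. Let $k$ be the size of $P$. The matrix $s=R^{-1}\binom{v\oplus I_m}{I_{k+m}}$ has rank $k+m$ and satisfies $s^*Hs=0$. Theorem \ref{ta:iso} gives an injective constant matrix $V$ with $k+m$ columns and $V^*HV=0$. Put $\binom{V_1}{V_2}=RV$.

Now evaluate at $a$. Since $G(a)\succ0$, the identity \eqref{e:clear} bounds $V_1(a)^*V_1(a)$ by a multiple of $V_2(a)^*V_2(a)$. The sum of these two elements is invertible, so $V_2(a)$ is left invertible. By stable finiteness it is invertible, and \eqref{e:clear} gives $P(a)\succeq0$.
\end{proof}

\section{Rational Positivstellens\"atze}\label{s6}

\subsection{Polynomials in a rational quadratic module}

Let $Q$ be explicitly bounded, let $a$ be the generating tuple of $\Csf(Q)$, and put
$$\cM=\bigcup_{\ve>0}\QM(Q+\ve I).$$
The union increases as $\ve$ decreases. So $\cM$ is closed under sums and under $G\mapsto v^*Gv$.

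\begin{prop}\label{p:sf}
Let $P$ be a hermitian matrix polynomial.
\begin{enumerate}[\rm(a)]
\item If $P\in\cM$, then $P(a)\succeq0$.
\item If $P(a)\succ0$, then $P\in\cM$. If $\Csf(Q)=0$, then $\cM$ contains every hermitian matrix over $\F$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is Corollary \ref{c:clear} with $G=I\oplus(Q+\ve I)\oplus\dots\oplus(Q+\ve I)$.

(b) If $-1\in\cM$, then $\cM$ contains every hermitian $G$, because $4G=(G+I)^2-(G-I)^2$. So assume $-1\notin\cM$. Recall that the bounded elements of a $*$-algebra with respect to a quadratic module form a $*$-subalgebra, and that $1$ is an order unit for its hermitian part \cite{Cim}. Thus
$$B=\{b\in\F\colon c-b^*b\in\cM\text{ for some }c>0\}$$
is a $*$-subalgebra of $\F$, and it contains $\px$. The same fact, applied to $\opm_l(\F)$, shows that $I$ is an order unit for the cone $\cM\cap\opm_l(B)$.

Call a unital $*$-representation $\pi$ of $B$ on a Hilbert space admissible if $\pi(G)\succeq0$ for all $l$ and all $G\in\cM\cap\opm_l(B)$. Let $\overline B$ be the $C^*$-algebra obtained from the seminorm $\sup_\pi\|\pi(b)\|$ over admissible $\pi$, and write $\overline G$ for the image of a matrix $G$. We claim that
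\begin{equation}\label{e:arch}
G=G^*\in\opm_l(B),\quad\overline G\succ0\qquad\Longrightarrow\qquad G\in\cM.
\end{equation}
This is the usual archimedean argument \cite{HM,Cim}. If $G\notin\cM$, there is a hermitian linear form $\phi$ on $\opm_l(B)$ that is nonnegative on $\cM\cap\opm_l(B)$, with $\phi(I)=1$ and $\phi(G)\le0$. Give $B^{1\times l}$ the semi-inner product $\phi(v^*u)$. Left multiplications are bounded, and define a representation $\pi$ on the Hausdorff completion. For matrices $s,G'$ over $B$ of compatible sizes, $\langle\pi(G')s,s\rangle=\phi(s^*G's)$. So $\pi$ is admissible, and $s=I$ shows that $\pi(G)\not\succ0$. This proves \eqref{e:arch}. The same construction with $G=-1$ shows that $\overline B\ne0$.

Next we show that $\overline B$ is stably finite. Let $V\in\opm_l(\overline B)$ be an isometry, and choose $b\in\opm_l(B)$ with $\|\overline b-2V\|\le\frac12$. By \eqref{e:arch}, $b^*b-I\in\cM$. Suppose that $bz=0$ for a nonzero $z\in\F^l$. We may scale $z$ so that one entry is $1$. Then $-z^*z\in\cM$, and hence $-1\in\cM$, a contradiction. So $b$ is invertible over $\F$. The identity from \cite[Example 5.10]{Vol},
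$$bb^*-I=(b^*-b^{-1})^*(b^*-b^{-1})+(b^{-1})^*(b^*b-I)b^{-1},$$
gives $bb^*-I\in\cM$. Thus $\overline b^*$ is bounded below by $1$, and $2V^*$ by $\frac12$. Therefore $V$ is unitary.

Finally, $Q(\overline x)\succeq0$ because $Q+\ve I\in\cM$ for all $\ve>0$. So there is a unital $*$-homomorphism $\Csf(Q)\to\overline B$ with $a\mapsto\overline x$. In particular $\Csf(Q)\ne0$. If $P(a)\succ0$, then $\overline P\succ0$, and $P\in\cM$ by \eqref{e:arch}.
\end{proof}

\subsection{The non-convex Positivstellensatz}

\begin{proof}[Proof of Theorem \ref{ta:main}]
If $r\in\QM(Q+\ve I)$, then $r\succeq0$ on $\cD(Q+\frac\ve2I)$ by \eqref{e:sound}. So only the forward implications in (i) and (ii) are at issue. Clearly (i) implies (ii).

(iii)$\Rightarrow$(i) By Proposition \ref{p:sf}(b) we may assume $\Csf(Q)\ne0$. Let $r\succeq0$ on $\cD(Q+\ve I)$, where without loss of generality $\ve\le\ve_0$. Put $\cK=\cD(Q+\frac\ve2I)$. Embed $\Csf(Q)$ unitally into $\prod_n\opm_{k_n}(\C)/\bigoplus_n\opm_{k_n}(\C)$, and lift $a$ to a bounded sequence of hermitian tuples $X^{(n)}$. Since $Q(a)\succeq0$, we have $X^{(n)}\in\cK$ for large $n$. Thus $\cK$ is a bounded free set, and $\cK_\delta\subseteq\cD(Q+\ve I)$ for small $\delta>0$.

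By Theorem \ref{t:fact}, $r=w^*Pw$ with $P\succeq I$ on $\cK$. Then $P(X^{(n)})\succeq I$ for large $n$, so $P(a)\succeq I$. Proposition \ref{p:sf}(b) gives $P\in\cM$, and hence $r\in\cM$.

(ii)$\Rightarrow$(iii) If some $\cD(Q+\ve I)$ is empty, then $-1\in\cM$ by (ii), and $\Csf(Q)=0$ by Proposition \ref{p:sf}(a). Otherwise, for $p\in\px$ put
$$|p|=\inf_{\ve>0}\ \sup\{\|p(X)\|\colon X\in\cD(Q+\ve I)\}<\infty.$$
If $c>|p|$, then $c^2-p^*p\in\cM$ by (ii). Hence $\|p(a)\|\le|p|$ by Proposition \ref{p:sf}(a).

Enumerate the polynomials with Gaussian rational coefficients as $p_1,p_2,\dots$. Using direct sums, choose $X^{(n)}\in\cD(Q+\frac{\ve_0}nI)$ with $\|p_i(X^{(n)})\|\ge|p_i|-\frac1n$ for $i\le n$. The class $b$ of this sequence in $\prod_n\opm_{k_n}(\C)/\bigoplus_n\opm_{k_n}(\C)$ satisfies $Q(b)\succeq0$. This algebra is stably finite, so $a\mapsto b$ defines a $*$-homomorphism on $\Csf(Q)$. It is isometric, because $\|p_i(b)\|\ge|p_i|\ge\|p_i(a)\|$ for all $i$.
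\end{proof}

\subsection{Star-shaped inequalities}

Fix positive integer weights $m_1,\dots,m_d$. We call $Q$ {\bf star-shaped} if $Q(0)\succeq0$ and the hermitian operator solutions of $Q\succeq0$ are preserved by the maps $X\mapsto(t^{m_1}X_1,\dots,t^{m_d}X_d)$ for $0\le t\le1$.

\begin{cor}\label{c:star}
An explicitly bounded $Q$ satisfies Theorem \ref{ta:main}{\rm(i)} in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $C^*(Q)$ is quasidiagonal, for instance residually finite-dimensional;
\item $C^*(Q)$ is homotopy equivalent to $\C$;
\item $Q$ is star-shaped;
\item $Q=\bigoplus_i(I-p_i)$, where each $p_i$ is a hermitian matrix polynomial that is homogeneous of positive degree for the weights $m_j$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a) the algebra $C^*(Q)$ is MF, hence stably finite and equal to $\Csf(Q)$. Quasidiagonality is a homotopy invariant by Voiculescu's theorem \cite{Voi}, so (b) implies (a). In case (c), the scalings induce a pointwise continuous path of endomorphisms of $C^*(Q)$ from the identity to the evaluation at $0$, so (b) holds. Finally, (d) implies (c), since $I-t^mp_i=(1-t^m)I+t^m(I-p_i)$.
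\end{proof}

Universal $C^*$-algebras of homogeneous norm inequalities were studied by Loring and Shulman \cite{LS}. Case (d) covers $1-x_1^2-x_2^4$, which is explicitly bounded because $\frac54-x_2^2=(1-x_2^4)+(x_2^2-\frac12)^2$. It also covers tuples of hermitian contractions whose commutators have norm at most a given $\delta>0$.

\subsection{Small certificates on free spectrahedra}

\begin{proof}[Proof of Theorem \ref{ta:cvx}]
Suppose that $r$ has such a representation and $X\in\cD(L)\cap\hdom r$. For $t<1$ close to $1$ we have $L(tX)\succ0$ and $tX\in\hdom r$. So $r(X)\succeq0$ by \eqref{e:sound} and continuity.

Conversely, let $r\succeq0$ on $\cD(L)$. Let $g$ be the size of $L$, put $W=W_r$, and let $\cC$ be the convex cone generated by the elements $s^*s+t^*Lt$ with $s\in W$ and $t\in W^g$. By Lemma \ref{l:gen} there is $Y$ with $L(Y)\succ0$ at which $W$ is defined and evaluation is injective on $W$. Let $\mu$ be a functional that extends the trace of the evaluation at $Y$. Then $\mu(s^*s+t^*Lt)$ is a positive definite form in $(s,t)$. So the generators of $\cC$ on which $\mu=1$ form a compact set. Its convex hull is a compact base of $\cC$, and therefore $\cC$ is closed.

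Suppose that $r\notin\cC$. There is a functional $\lambda$ that is nonnegative on $\cC$ and has $\lambda(r)<0$. After adding a small positive multiple of $\mu$, we may also assume that $\lambda$ is definite on $W$ and $\lambda(t^*Lt)>0$ for all nonzero $t\in W^g$. The model $A$ of $(\lambda,W)$ from Section \ref{s3} satisfies $\langle L(A)t,t\rangle=\lambda(t^*Lt)$, so $L(A)\succ0$. Corollary \ref{c:ext} with $\Omega=\{X\colon L(X)\succ0\}$ gives $\lambda(r)\ge0$, a contradiction.
\end{proof}

\begin{rem}
In terms of Gram matrices, Theorem \ref{ta:cvx} expresses positivity of $r$ on $\cD(L)$ as the feasibility of one semidefinite program with two blocks, of sizes at most $e+k$ and $g(e+k)$. For $L=1$ and $k=1$, it shows that a positive rational function with a linear representation of size $e$ is a sum of at most $e+1$ hermitian squares.
\end{rem}

\section{Sharpness}\label{s7}

We first show that positivity on $\cD(Q)$ alone does not suffice, even when $Q$ is quadratic, $Q(0)\succ0$, and Theorem \ref{ta:main}(i) holds.

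\begin{exa}\label{ex:eps}
Let $f=2+x_1$, $g=1+x_2$ and
$$Q=(1-x_1^2)\oplus(4-x_2^2)\oplus(fg+gf).$$
Operator solutions of $Q\succeq0$ remain solutions if one scales first $X_2$ and then $X_1$ to zero. So Corollary \ref{c:star}(b) applies. Let $X\in\cD(Q)$. Then $f(X)\succ0$, and testing the last block of $Q(X)$ on eigenvectors of $g(X)$ gives $g(X)\succeq0$. Thus $g\succeq0$ and $1+g^{-1}\succeq1$ on $\cD(Q)$. We claim that neither $g$ nor $1+g^{-1}$ lies in $\QM(Q)$.

Suppose that one of them, say $r$, has the form \eqref{e:qm} with $m$ columns $t_i$. Take a large $n>m$. Let $F$ be diagonal with distinct entries $c_1,\dots,c_n\in(1,3)$, and let $\Gamma=(1/(c_i+c_j))_{i,j}$. This Cauchy matrix is positive definite. For $G=\delta(\delta F^{-1}-\Gamma)$ we have
$$FG+GF=\delta(2\delta I-J),$$
where $J$ is the all-ones matrix. For small $\delta>0$ we have $-I\prec G\prec0$. So at $X=(F-2I,G-I)$ we have $r(X)\prec0$, while $Q(X)$ is invertible with exactly one negative eigenvalue. These conditions are open, so by Lemma \ref{l:gen} they hold at a tuple where all $s_i,t_i$ are defined. There \eqref{e:qm} has at most $m$ negative eigenvalues, whereas $r$ has $n$, a contradiction.
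\end{exa}

Finally, condition (iii) of Theorem \ref{ta:main} is a real restriction.

\begin{prop}\label{p:fail}
For some $d$ there are an explicitly bounded $Q$, a number $\ve>0$ and a hermitian $p\in\px$ such that $p\succeq0$ on $\cD(Q+\ve I)$, but $p\notin\QM(Q+\delta I)$ for all $\delta>0$.
\end{prop}

\begin{proof}
There is a stably finite unital $C^*$-algebra, generated by a finite hermitian tuple $b$, that is not MF. This is a known consequence of \cite{JNVWY}; see \cite[Proposition 6.1]{GH}. Indeed, by \cite{JNVWY} some II$_1$ factor does not embed into any tracial ultraproduct of matrix algebras. If all its finitely generated unital $C^*$-subalgebras were MF, it would embed unitally into a $C^*$-ultraproduct of matrix algebras. The induced map into the tracial ultraproduct would preserve the trace, since the trace of a factor is unique. This is impossible.

Enumerate the polynomials with Gaussian rational coefficients as $p_1,p_2,\dots$, starting with the variables. For $n\ge d$, the polynomial
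$$Q_n=\bigoplus_{i\le n}\big(\|p_i(b)\|^2-p_i^*p_i\big)$$
is explicitly bounded. Since $Q_n(b)\succeq0$, the generating tuple $a^{(n)}$ of $\Csf(Q_n)$ satisfies $\|p_i(a^{(n)})\|=\|p_i(b)\|$ for $i\le n$. If every $\Csf(Q_n)$ were MF, we could match these $n$ norms within $\frac1n$ by a hermitian matrix tuple, and $b$ would generate an MF algebra. So some $Q_n$ violates (iii), and hence (ii), of Theorem \ref{ta:main}.
\end{proof}

\end{document}
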